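\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\one}{\mathbf{1}}

\title{The complexity of Bayesian persuasion with\\ combinatorial actions and few states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian persuasion in which the receiver chooses an independent set of a matroid or a path in a graph, with $n$ elements and $d+1$ states of nature. Fujii and Sakaue proved that constant-factor approximation is NP-hard, and gave a polynomial-time algorithm for matroids when $d$ is constant and the instance is non-degenerate. They left paths with constant $d$ open. We first show that for uniform matroids, graphic matroids, and paths it is NP-hard to achieve any approximation ratio at all. We then give a faster algorithm for matroids that needs no non-degeneracy when the sender's utility is linear or monotone submodular. We finally solve the path problem in time $n^{O(d\log n)}$ and show that quasi-polynomial time is unlikely to be avoidable. Even with two states, no polynomial-time approximation exists unless $\mathrm{FPT}=\mathrm{W}[1]$, and time $n^{o(d\log n)}$ would give a subexponential algorithm for the satisfiability of Boolean formulas.
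\end{abstract}

\section{Introduction}
A party who knows more than a decision maker can steer the decision by choosing what to disclose. A navigation service that sees the traffic can influence a driver's route, and an analyst who sees forecasts can influence which assets a client buys. Bayesian persuasion \cite{KG11} models such situations. A \emph{sender} commits to a randomized rule that turns the state of nature into a signal. A \emph{receiver} sees the signal, updates his belief, and takes the action that is best for him.

If the receiver's actions are listed explicitly, the sender's best rule is the solution of a linear program (LP). In the examples above, however, an action is a path or a set of assets, and the list is exponentially long. Fujii and Sakaue \cite{FS22} studied this setting. They proved that constant-factor approximation is NP-hard for several matroids and for paths. On the positive side, they solved the problem for all matroids when the number of states is constant and the receiver's utility is non-degenerate. They observed that their method fails for paths even with two states.

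This leaves three questions. Is some weaker approximation possible in general? Are the non-degeneracy assumption and the high running time for matroids necessary? Can a driver be persuaded efficiently when there are only two traffic conditions?

\subsection{Our Results}
Let $n$ be the number of elements from which actions are formed, and let $d+1$ be the number of states.

First, we replace the four constant-factor hardness theorems of \cite{FS22} by essentially optimal ones. For uniform matroids, graphic matroids, and paths, it is NP-hard to decide whether the sender's optimal value is $0$ or $1$, even if she cares about a single element (Theorems~\ref{thm:uniform}--\ref{thm:path}). For the two matroid classes this problem is also W[1]-hard in $d$. For partition matroids with blocks of size two, the best ratio is $n^{-1+o(1)}$ (Theorem~\ref{thm:partition}).

Next, we improve the algorithm for matroids with constant $d$. The algorithm of \cite{FS22} solves an LP with $O(n^{2d})$ variables and $O(n^{4d})$ constraints. For a matroid of rank $k$, ours has $O(n^{2d-1}k^{1/3})$ variables and $d+1$ equality constraints (Theorem~\ref{thm:matroid}). It covers every instance that theirs does. Without non-degeneracy, it is exact for a linear sender and achieves the optimal ratio $1-1/\mathrm e$ for a monotone submodular sender. If a small additive error is allowed, $\tilde O(n^{d})$ runs of the greedy algorithm suffice for a linear sender (Theorem~\ref{thm:additive}). We also prove unconditionally that $\Omega(n^d)$ oracle queries are necessary (Theorem~\ref{thm:oracle}). The exponent of this approximation problem therefore lies between $d$ and $d+1$.

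Finally, we address the open case of paths, which contains our main result. We give an exact algorithm with running time $n^{O(d\log n)}$ (Theorem~\ref{thm:pathalg}) and a reduction that matches it. The reduction embeds the satisfiability of a formula with $\Omega(d\log^2 n)$ variables into an instance with $n$ edges (Theorem~\ref{thm:path}). Thus, unless $\mathrm{FPT}=\mathrm{W}[1]$, \emph{two states already rule out every polynomial-time approximation}. The same holds for bipartite matchings, so the matroid algorithm does not extend to the intersection of two matroids (Corollary~\ref{cor:path}).

We do not determine the exponent of the exact matroid problem, and we do not treat the coarse correlated relaxation that \cite{FS22} also considers.

\subsection{Related Work}
The closest work is \cite{FS22}, and we know of no later improvement of its results. It builds on public persuasion of binary-action receivers, which corresponds to partition matroids with blocks of size two. For that model, Dughmi and Xu \cite{DX17} proved constant-factor hardness, and Xu \cite{Xu20} gave an algorithm for non-degenerate instances with few states. We reuse the encoding of independent sets from \cite{DX17}, and the test of a linear equation by two opposite weights from \cite{CCMG20,FS22}. Restricting attention to extreme posteriors is a standard idea \cite{KG11,LM17}.

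Our other tools come from parametric optimization. Dey \cite{Dey98} bounded the number of optimal bases of a matroid with one parameter, and Hausbrandt and Ruzika \cite{HR25} treated several parameters by a hyperplane arrangement. Carstensen \cite{Car83} constructed graphs with $n^{\Omega(\log n)}$ parametric shortest paths; see also \cite{MS01,GR19}. Lemma~\ref{lem:encode} is a variant of these constructions. Chillara, Gajjar, and Raja \cite{CGR26} recently proved the upper bound $n^{O(d\log n)}$ for $d$ parameters, and our path algorithm uses their halving idea.

These counts limit methods that enumerate best responses, but they do not imply computational hardness. The new step in Theorem~\ref{thm:path} is to make the shortest paths evaluate a formula, in a way that the sender cannot defeat by exploiting ties. A similar gap between counting and hardness arises in contract design. There, D\"utting, Feldman, and Gal-Tzur \cite{DFG24} proved a superpolynomial count for matchings, and Klimm, Lippke, and Warode \cite{KLW26} proved NP-hardness in a continuous model.

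\section{Problem Settings and Preliminaries}
\paragraph{Notation.}
We write $[m]=\{1,\dots,m\}$, and $\Delta$ for the simplex of distributions on the state set $\Theta$. Its dimension is $d=|\Theta|-1\ge1$. Numerical data are rational. A \emph{formula} is built from literals by AND and OR gates, and its \emph{size} is its number of leaves.

\subsection{Basic Setting}
An instance consists of a prior $\mu\in\Delta$ with full support, a set $E$ of $n$ elements, and a family $\I\subseteq2^E$ of actions. For each $\theta\in\Theta$ it specifies utilities $s_\theta,r_\theta\colon2^E\to\R_{\ge0}$ of the sender and the receiver. The receiver's utility is always \emph{linear}, that is, $r_\theta(S)=\sum_{e\in S}r_\theta(e)$. A non-linear $s_\theta$ is given by a value oracle.

For $\xi\in\Delta$, put $r_\xi=\sum_\theta\xi(\theta)r_\theta$ and $s_\xi=\sum_\theta\xi(\theta)s_\theta$. A \emph{best response} at $\xi$ maximizes $r_\xi$ over $\I$. Let $F(\xi)$ be this maximum, and let $\val(\xi)$ be the largest value of $s_\xi$ on a best response.

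A \emph{signaling scheme} is a finite list of posteriors $\xi$, with probabilities $\lambda_\xi$ satisfying $\sum_\xi\lambda_\xi\xi=\mu$, and a recommended best response $S_\xi$ for each. It is implemented by sending signal $\xi$ in state $\theta$ with probability $\lambda_\xi\xi(\theta)/\mu(\theta)$, and every persuasive scheme has this form \cite{KG11}. Its value is $\sum_\xi\lambda_\xi s_\xi(S_\xi)$. The optimal value is denoted by $\opt$.

\subsection{Matroids}
A general matroid $M=(E,\I)$ is given by an independence oracle. We use two standard facts about non-negative weights \cite{Oxl11}.
\begin{itemize}
\item[(M1)] The greedy algorithm, run in any order of non-increasing weight, returns a maximum-weight base. It selects $e$ if and only if the preceding elements do not span $e$. Moreover, $e$ lies in some maximum-weight base if and only if the strictly heavier elements do not span $e$.
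\item[(M2)] Let $E_1,E_2,\dots$ be the classes of equal weight, heaviest first. The maximum-weight bases are the bases of the matroid $\bigoplus_i M|(E_1\cup\dots\cup E_i)/(E_1\cup\dots\cup E_{i-1})$. Every maximum-weight independent set extends to such a base by adding elements of weight zero.
\end{itemize}

\subsection{Minimization Setting with Path Constraints}
Here $E$ is the edge set of a directed graph, and $\I$ is the set of paths from a source to a sink. The functions $r_\theta$ and $s_\theta$ are non-negative linear costs. All maxima in the definitions above become minima.

\section{Hardness Results}
Call an instance \emph{all-or-nothing} if $s_\theta(S)=|S\cap\{e^*\}|$ for a marked element $e^*$ and $\opt\in\{0,1\}$. Call an algorithm \emph{nontrivial} if it guarantees some finite approximation ratio, possibly depending on the instance, or an additive error below $1$. Such an algorithm determines $\opt$ on all-or-nothing instances. Indeed, its scheme recommends an action that the sender likes with positive probability if and only if $\opt$ is the better of the two values. The proofs for this section are in Appendix~\ref{app:hard}.

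\subsection{Partition Matroid Constraints}
\begin{theorem}\label{thm:partition}
Consider partition matroids with blocks of size two and linear utilities. A $(2/n)$-approximate scheme can be computed in polynomial time. For every constant $\epsilon>0$, computing an $n^{-1+\epsilon}$-approximate scheme is NP-hard.
\end{theorem}

\subsection{Uniform Matroid Constraints}
With a uniform matroid, it is already hard to get one given element selected.

\begin{theorem}\label{thm:uniform}
Given a graph on $N$ vertices and an integer $2\le d\le N$, one can construct in polynomial time an all-or-nothing instance with a uniform matroid, $d+1$ states, and $n=O(d^2N^2)$. It has $\opt=1$ if and only if the graph has a clique of size $d$. Hence nontrivial approximation is NP-hard, and it is W[1]-hard with parameter $d$.
\end{theorem}

\subsection{Graphic Matroid Constraints}
\begin{theorem}\label{thm:graphic}
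Given a formula of size $m$ on at most $db$ variables, one can construct in time $\mathrm{poly}(d,m,2^b)$ an all-or-nothing instance with a series-parallel graph, $d+1$ states, and $n=O(m2^b)$. It has $\opt=1$ if and only if the formula is satisfiable. Hence nontrivial approximation is NP-hard, and it is W[1]-hard with parameter $d$.
\end{theorem}

\subsection{Path Constraints}
In Theorem~\ref{thm:graphic}, each coordinate of the posterior carries about $\log n$ variables. With paths, a coordinate can carry $\Omega(\log^2n)$ variables.

\begin{theorem}\label{thm:path}
Given integers $d,b\ge1$ and a formula of size $m$ on at most $db^2$ variables, one can construct in time $\mathrm{poly}(d,m,2^b)$ an all-or-nothing instance with an acyclic graph, $d+1$ states, and $n=O(dm^216^b)$. It has $\opt=0$ if and only if the formula is satisfiable.
\end{theorem}

The proof uses a graph whose shortest path spells out the digits of the posterior, with one copy for each leaf of the formula. The difficulty is that the sender may choose a posterior with many shortest paths and have different copies spell different assignments. We prevent this by charging the receiver a small amount for making a leaf true.

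\begin{corollary}\label{cor:path}
Consider nontrivial algorithms for path constraints.
\begin{itemize}
\item[(a)] If $d$ is part of the input, a polynomial-time algorithm implies $\mathrm P=\mathrm{NP}$.
\item[(b)] A polynomial-time algorithm for two states decides the satisfiability of formulas of size $m$ on $\nu$ variables in time $2^{O(\sqrt\nu)}m^{O(1)}$. It also implies $\mathrm{FPT}=\mathrm W[1]$.
\item[(c)] For any fixed $d\ge1$ and $c>0$, an algorithm with running time $n^{cd\log_2n}$ times a polynomial in the input length decides the satisfiability of formulas of size $2^{o(\sqrt\nu)}$ in time $2^{(16c+o(1))\nu}$.
\end{itemize}
The same statements hold when the receiver chooses a matching in a bipartite graph.
\end{corollary}

We state these as implications and do not assume the Exponential Time Hypothesis, which recent preprints claim to refute (see \cite[Section 2.5]{Gas26}). Part (b) needs only the much weaker assumption that 3-SAT has no $2^{O(\sqrt\nu)}$-time algorithm. Part (c) concerns arbitrary formulas, not just 3-CNFs.

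\subsection{General Matroid Constraints}
In the oracle model no complexity assumption is needed. The proof hides a few dependent sets in a uniform matroid, a technique that goes back to \cite{JK82}.

\begin{theorem}\label{thm:oracle}
Fix $d$. Every randomized algorithm that meets a nontrivial guarantee with probability at least $2/3$ on all-or-nothing matroid instances with $d+1$ states makes $\Omega(n^d)$ independence queries in the worst case.
\end{theorem}

\section{Algorithms for Constant Number of States}\label{sec:alg}
A degenerate instance can have exponentially many best responses, so we enumerate posteriors instead. For an action $S$, let $R_S\subseteq\Delta$ be the polytope of posteriors at which $S$ is a best response. A \emph{corner} is a vertex of some $R_S$. Given a finite set $X\subseteq\Delta$ and a best response $S_\xi$ for each $\xi\in X$, consider
\begin{equation}\label{eq:lp}
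\text{maximize }\sum_{\xi\in X}\lambda_\xi s_\xi(S_\xi)\qquad\text{subject to }\sum_{\xi\in X}\lambda_\xi\xi=\mu,\quad\lambda\ge0 .
\end{equation}
Each feasible solution is a signaling scheme. For constant $d$, this LP can be solved with $O(|X|)$ arithmetic operations \cite{Meg84}. The proofs for this section are in Appendix~\ref{app:alg}.

\begin{lemma}\label{lem:corner}
(i) If $X$ contains all corners and $s_\xi(S_\xi)\ge\alpha\,\val(\xi)$ for all $\xi\in X$, then the optimum of \eqref{eq:lp} is at least $\alpha\,\opt$. The analogous statement holds for minimization.
(ii) If a corner lies in a polytope $Q\subseteq\Delta$ on which $F$ is affine, then it is a vertex of $Q$.
\end{lemma}

\subsection{General Matroids}
Let $\mathcal H$ consist of the following hyperplanes in the affine hull of $\Delta$: the $d+1$ hyperplanes $\xi(\theta)=0$, and all sets $\{\xi\mid r_\xi(e)=r_\xi(f)\}$ that are hyperplanes. Algorithm~\ref{alg} walks along the lines of this arrangement. For $d=1$, the only line is the affine hull itself.

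\begin{algorithm}[ht]
\caption{Persuasion with a matroid constraint}\label{alg}
\begin{algorithmic}[1]
\STATE $X\gets\emptyset$.
\FOR{each line $\ell$ that meets $\Delta$ and is the intersection of $d-1$ members of $\mathcal H$}
\STATE Add to $X$ the endpoints of $\ell\cap\Delta$ and the breakpoints of $F$ on $\ell\cap\Delta$.
\ENDFOR
\STATE For each $\xi\in X$, find a best response $S_\xi$ that (approximately) maximizes $s_\xi$.
\RETURN an optimal solution of \eqref{eq:lp}.
\end{algorithmic}
\end{algorithm}

Following \cite{FS22}, call an instance \emph{non-degenerate} if, for every ordering $e_1,\dots,e_n$ of $E$, any $d+1$ of the vectors $(r_\theta(e_i)-r_\theta(e_{i+1}))_{\theta\in\Theta}$ are linearly independent.

\begin{theorem}\label{thm:matroid}
Fix $d$, and let the matroid have rank $k\ge1$. The set $X$ in Algorithm~\ref{alg} contains all corners, has size $O(n^{2d-1}k^{1/3})$, and is computed with that many greedy runs. Moreover:
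\begin{itemize}
\item[(a)] If the $s_\theta$ are linear, one more greedy run per point of $X$ yields an optimal scheme.
\item[(b)] If the $s_\theta$ are monotone, an $\alpha$-approximation algorithm for maximizing each $s_\xi$ over a matroid yields an $\alpha$-approximate scheme. In particular, for monotone submodular $s_\theta$, the ratio $1-1/\mathrm e$ is achievable in expectation in polynomial time. Any larger constant ratio is NP-hard to achieve.
\item[(c)] If the instance is non-degenerate, only $O(n^{2d-1}k^{1/3})$ actions are ever best responses, and an optimal scheme is computed in polynomial time for arbitrary $s_\theta$.
\end{itemize}
\end{theorem}

\subsection{A Faster Approximation for Matroids}
The exponent is about $2d$ because every pair of elements contributes a hyperplane. By (M1), whether $e$ is selected depends only on the $O(n)$ comparisons that involve $e$. For a linear sender it is enough to track a few random elements.

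\begin{theorem}\label{thm:additive}
Fix $d$. Let the $s_\theta$ be linear, and put $W=\sum_e\max_\theta s_\theta(e)$. For $\epsilon\in(0,1)$, a randomized algorithm with $O((\epsilon^{-2}n\log n)^d)$ greedy runs returns a scheme whose value is at least $\opt-\epsilon W$ with probability at least $2/3$.
\end{theorem}

The scheme is always exactly persuasive. A greedy run makes $n$ queries, and $W=1$ in all-or-nothing instances. By Theorem~\ref{thm:oracle}, the number of queries is thus optimal up to a factor of $\tilde O(n)$ for constant $\epsilon$.

\subsection{Path Constraints}
\begin{theorem}\label{thm:pathalg}
For path constraints, an optimal scheme can be computed in time $n^{O(d\log n)}$ times a polynomial in the input length. No non-degeneracy assumption is needed.
\end{theorem}

Hence the problem with constant $d$ is not NP-hard unless NP has quasi-polynomial algorithms. By Corollary~\ref{cor:path}(c), the exponent $d\log n$ is optimal up to a constant factor unless formula satisfiability can be decided in time $2^{\delta\nu}$ for every $\delta>0$, for formulas of size $2^{o(\sqrt\nu)}$.

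\appendix
\section{Omitted Details of Hardness Results}\label{app:hard}

\subsection{Proof for Partition Matroid Constraints}
\begin{proof}[Proof of Theorem~\ref{thm:partition}]
The receiver optimizes each block separately, so $\opt$ is at most the sum of the optima of the $n/2$ single-block instances. Each of these is an explicit LP. Utilities are non-negative, so the posteriors that are optimal for the best block give value at least $2\,\opt/n$.

\paragraph{Reduction.}
Take a graph on $[p]$ with independence number $\iota$. Let $\Theta=\{0,\dots,p\}$, $\mu(0)=1/2$, and $\mu(j)=1/(2p)$ for $j\in[p]$. Block $j$ is $\{a_j,a'_j\}$ and has capacity one. Set $r_\theta(a_j)=2p$ if $\theta=j$, and $0$ otherwise. Set $r_\theta(a'_j)=1+2p$ if $\theta$ is a neighbor of $j$, and $1$ otherwise. The sender gets $1$ for each selected $a_j$.

\paragraph{Completeness.}
Let $I$ be a maximum independent set. Send one signal exactly in the states $\{0\}\cup I$, which has probability at least $1/2$. At its posterior $\xi$, every $j\in I$ has $\xi(j)\ge1/(2p)$, so $r_\xi(a_j)\ge1=r_\xi(a'_j)$. Hence $\opt\ge\iota/2$.

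\paragraph{Soundness.}
If a best response at $\xi$ contains $a_j$, then $\xi(j)>\xi(i)$ for every neighbor $i$ of $j$. So every recommended action defines an independent set, and one of these sets has size at least the value of the scheme. Since $n=2p$, an $n^{-1+\epsilon}$-approximation finds an independent set of size at least $p^{-1+\epsilon/2}\iota$ for large $p$. This task is NP-hard \cite{Zuc07}.
\end{proof}

\subsection{From Parameters to Posteriors}
The remaining reductions give each element a weight $w_e(x)$ that is affine in $x\in\R^d$ with integer coefficients. For a matroid, call $x$ \emph{favorable} if some maximum-weight base contains $e^*$. For an acyclic graph whose source--sink paths all have the same number of edges, call $x$ \emph{favorable} if some shortest path avoids $e^*$.

\begin{lemma}\label{lem:param}
Given such weights and a positive integer $P$, one can compute in polynomial time a prior on $d+1$ states and functions $r_\theta$, depending only on the weights and $P$, such that the following hold for $s_\theta(S)=|S\cap\{e^*\}|$.
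\begin{itemize}
\item[(i)] If no point of $\R^d$ is favorable, then $\opt$ is the worse of $0$ and $1$ for the sender.
\item[(ii)] If all points of $y+P\{0,1\}^d$ are favorable for some $y\in[0,P]^d$, then $\opt$ is the better of the two.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Theta=\{0,\dots,d\}$, $\mu(0)=1/2$, and $\mu(j)=1/(2d)$ for $j\in[d]$. Let $p_0=0$, and let $p_j$ be $2dP$ times the $j$th unit vector. The map $x(\xi)=\sum_\theta\xi(\theta)p_\theta$ is an affine bijection from $\Delta$ onto a simplex that contains $[0,2P]^d$, and $x(\mu)=P\one$.

Set $r_\theta(e)=w_e(p_\theta)+L$, with $L$ large enough to make all these values positive. Then $r_\xi(e)=w_e(x(\xi))+L$. So the best responses at $\xi$ are the maximum-weight bases, or the shortest paths, at $x(\xi)$. This gives (i). In case (ii), the box $y+[0,P]^d$ contains $P\one$. Hence $\mu$ is a convex combination of posteriors $\xi$ with $x(\xi)$ favorable.
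\end{proof}

\subsection{Proof for Uniform Matroid Constraints}
\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We may assume that the graph has an edge and that its vertices are $0,\dots,N-1$.

\paragraph{Reduction.}
Let $D=\{0,\dots,2N-1\}$. We form $g=d+\binom d2$ groups of equations.
\begin{itemize}
\item For $j\in[d]$, one group consists of $x_j=v$ for all $v\in D$.
\item For $i<j$, one group consists of $x_i+2Nx_j=u+2Nv$ for all $u,v\in D$ such that $u\bmod N$ and $v\bmod N$ are adjacent.
\end{itemize}
Let $q=O(d^2N^2)$ be the number of equations. For each equation $f(x)=0$, create two elements with weights $f(x)$ and $-f(x)$. Add $e^*$ with weight $0$, and take the uniform matroid of rank $q-g+1$. Apply Lemma~\ref{lem:param} with $P=N$.

The number of elements heavier than $e^*$ equals the number of violated equations. By (M1), $x$ is favorable if and only if it satisfies at least $g$ equations. It satisfies at most one per group. Therefore $x$ is favorable if and only if $x\in D^d$ and the coordinates of $x\bmod N$ form a $d$-clique.

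\paragraph{Completeness and soundness.}
If $y$ lists a $d$-clique, all of $y+N\{0,1\}^d$ is favorable. If there is no $d$-clique, no point is favorable. Finally, Clique is NP-hard, and it is W[1]-hard in the clique size \cite{DF95}.
\end{proof}

\subsection{Proof for Graphic Matroid Constraints}
\begin{proof}[Proof of Theorem~\ref{thm:graphic}]
Let $N=2^b$ and $D=\{0,\dots,2N-1\}$. Split the variables into $d$ blocks of at most $b$. A number $v\in D$ assigns to a block the binary digits of $v\bmod N$.

\paragraph{Reduction.}
Replace each literal of block $j$ by the OR of the $N$ equations $x_j=v$ for which $v\in D$ makes the literal true. This gives a monotone formula $\psi$ whose leaves are equations. Turn $\psi$ into a two-terminal network. The equation $x_j=v$ becomes two parallel edges with weights $\pm(x_j-v)$. An OR becomes a series composition, and an AND becomes a parallel composition. By induction, the terminals are connected by edges of positive weight if and only if $\psi$ is false at $x$.

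Join the terminals by an edge $e^*$ of weight $0$. By (M1), $x$ is favorable if and only if $\psi$ is true at $x$. (For a simple graph, subdivide every edge except $e^*$ and give each new half weight $1$.) Apply Lemma~\ref{lem:param} with $P=N$.

\paragraph{Completeness.}
If $y\in\{0,\dots,N-1\}^d$ encodes a satisfying assignment, then $\psi$ is true on all of $y+N\{0,1\}^d$.

\paragraph{Soundness.}
Let $\psi$ be true at $x$. Assign block $j$ according to $x_j$ if $x_j\in D$, and arbitrarily otherwise. Every literal whose OR is true at $x$ becomes true. By monotonicity, the formula is satisfied.

\medskip
NP-hardness is the case $b=1$. For W[1]-hardness, note that the existence of a $\kappa$-clique in a graph on $N'$ vertices is expressed by a formula of size $\mathrm{poly}(N')$ on $\kappa$ blocks of $\lceil\log_2N'\rceil$ variables. The formula says, for every pair of blocks, that they name the ends of some edge.
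\end{proof}

\subsection{Proof for Path Constraints}
Let $N\ge2$ and $h\ge1$. Put $D=\{0,\dots,N-1\}$, $T_\ell=2^\ell-1$, and $T=T_h$. The graph $G$ has vertices $(t,\rho)$ for $0\le t\le T$ and $0\le\rho\le t(N-1)$. For each vertex $(t-1,\rho)$ with $t\le T$ and each $a\in D$, it has an edge to $(t,\rho+a)$ with label $a$. The source is $(0,0)$, and edges of weight zero join layer $T$ to a sink. Thus $G$ has at most $4^hN^2$ edges, and its source--sink paths correspond to the words $u\in D^T$.

We say that $u$ \emph{spells} $(u_1,u_2,u_4,\dots,u_{2^{h-1}})\in D^h$. For $z\in D^h$, put
\[
\beta_j=(2N)^{h-j},\qquad x_z=\sum_{j=1}^hz_j\beta_j .
\]
The next lemma adapts the recursive construction of \cite{Car83,MS01}.

\begin{lemma}\label{lem:encode}
One can compute in time $\mathrm{poly}(2^h,N)$ edge weights for $G$ that are affine in $x\in\R$, with integer coefficients of $O(h^2\log N)$ bits, such that the following holds. For every $z\in D^h$, the shortest path at $x=x_z$ spells $z$, and every other path is longer by at least $1$.
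\end{lemma}
\begin{proof}
Write $|u|$ for the sum of the letters of $u$. For $u\in D^{T_\ell}$ and an integer $\rho$, define
\[
A_\ell(\rho,u)=\sum_{j=1}^{\ell}\beta_j\,u_{2^{j-1}}\Bigl(\rho+\sum_{t<2^{j-1}}u_t\Bigr).
\]
Let $\Lambda=(2N)^h$ and $K=10TN\Lambda+1$. We define costs $C_\ell(\rho,u)$, starting from $C_0=0$. For $\ell\ge1$, write $u=u'au''$ with $u',u''\in D^{T_{\ell-1}}$, put $\rho''=\rho+|u'|+a$, and set
\begin{align*}
C_\ell(\rho,u)&=K\bigl[C_{\ell-1}(\rho,u')+C_{\ell-1}(\rho'',u'')\bigr]+Q,\\
Q&=\beta_\ell a^2-2ax+2A_{\ell-1}(\rho'',u'')-2A_{\ell-1}(\rho,u').
\end{align*}
Unroll the recursion for $C_h(0,u)$. Each term is affine in $x$ and depends only on a position $t$, the sum $u_1+\dots+u_{t-1}$, and the letter $u_t$. These data identify an edge of $G$. So $C_h(0,u)$ is the length of the path $u$ under edge weights of the stated size.

Fix $z$ and $x=x_z$. Let $U_0$ be the empty word and $U_\ell=U_{\ell-1}z_\ell U_{\ell-1}$. For $j\le\ell$, the letter of $U_\ell$ at position $2^{j-1}$ is $z_j$. We prove by induction on $\ell$ that there is a number $c_\ell$ such that, for all integers $0\le\rho\le(T-T_\ell)(N-1)$,
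\[
C_\ell(\rho,U_\ell)=c_\ell\qquad\text{and}\qquad C_\ell(\rho,u)\ge c_\ell+1\quad\text{for }u\ne U_\ell .
\]
This is trivial for $\ell=0$, and the case $\ell=h$ is the lemma.

Let $\ell\ge1$. Both $\rho$ and $\rho''$ lie in the range allowed for $\ell-1$. In both values of $A_{\ell-1}$, each factor in parentheses is at most $TN$, so these values lie in $[0,TN\Lambda]$. Also $0\le x\le\Lambda$. Hence
\[
|Q|\le N\Lambda+2N\Lambda+2TN\Lambda\le5TN\Lambda .
\]

Suppose first that $u'=u''=U_{\ell-1}$. The bracket then equals $2c_{\ell-1}$. With $y=\sum_{j<\ell}z_j\beta_j$, the difference of the two values of $A_{\ell-1}$ is $(\rho''-\rho)y$. Therefore
\[
Q=\beta_\ell a^2-2a(x-y)+2|U_{\ell-1}|\,y ,
\]
which does not depend on $\rho$. This quadratic in $a$ has its real minimum at $(x-y)/\beta_\ell$. That point lies in $[z_\ell,z_\ell+\frac12)$, because $\sum_{i\ge1}(N-1)(2N)^{-i}<\frac12$. So $a=z_\ell$ is the unique integer minimizer. As $Q$ is an integer, every other $a$ costs at least $1$ more. This defines $c_\ell$ and shows that $c_\ell\le2Kc_{\ell-1}+5TN\Lambda$.

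Otherwise the bracket is at least $2c_{\ell-1}+1$. Then $C_\ell(\rho,u)\ge2Kc_{\ell-1}+K-5TN\Lambda\ge c_\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Apply Lemma~\ref{lem:encode} with $N=2^b$ and $h=b+1$, so that $G$ has $O(16^b)$ edges.

\paragraph{Reduction.}
Let $G'$ be $d$ copies of $G$ in series, where copy $j$ uses the parameter $x_j$. Write $w(\pi;x)$ for the length of a path $\pi$ through $G'$. In each copy we ignore the first spelled digit and read the other $b$ digits as $b^2$ bits. Thus $\pi$ defines an assignment to $db^2$ variables. Each variable is revealed by the label of the edge that $\pi$ uses in one fixed layer.

Number the leaves of the formula $1,\dots,m$ from left to right. Let $\tau_i(\pi)\in\{0,1\}$ be the value of the literal at leaf $i$ under the assignment of $\pi$. Let $H$ be $m$ copies of $G'$ in series, and give its path $(\pi_1,\dots,\pi_m)$ the length
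\begin{equation}\label{eq:sep}
\sum_{i=1}^m\bigl(2w(\pi_i;x)+\tau_i(\pi_i)\bigr).
\end{equation}
The term $\tau_i$ is charged on the edge of copy $i$ that reveals the variable of leaf $i$.

Let $f\colon\{0,1\}^m\to\{0,1\}$ be the monotone function that the formula computes from its leaves. Evaluate $f$ from left to right, leaving an AND at its first false argument and an OR at its first true argument. After reading value $\tau$ at leaf $i$, this procedure either moves to a later leaf or stops with the answer. Its move $\mathrm{next}(i,\tau)\in[m]\cup\{\mathsf{true},\mathsf{false}\}$ depends only on $i$ and $\tau$.

Form the product of $H$ with a register that takes these $m+2$ values and starts at $1$. Edges keep their weights. An edge of copy $i$ that reveals $\tau_i=\tau$ changes the register from $i$ to $\mathrm{next}(i,\tau)$. In all other cases the register is unchanged. Join the final vertices with values $\mathsf{true}$ and $\mathsf{false}$ to a new sink by edges of weight zero, and let $e^*$ be the edge from $\mathsf{false}$.

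The resulting graph is acyclic and has $O(dm^216^b)$ edges. Its source--sink paths all have the same number of edges and correspond bijectively to those of $H$. A path avoids $e^*$ exactly when $f(\tau_1(\pi_1),\dots,\tau_m(\pi_m))=1$. It is shortest exactly when each $\pi_i$ minimizes its own term in \eqref{eq:sep}. Apply Lemma~\ref{lem:param} with $P=\beta_1$.

\paragraph{Completeness.}
Take a satisfying assignment. For $j\in[d]$, let $y_j=x_z$, where $z_1=0$ and $z_2,\dots,z_h$ encode the variables of the $j$th copy of $G$. Then $0\le y_j\le P$, and adding $P$ to $y_j$ changes only the ignored digit.

Let $x\in y+P\{0,1\}^d$. By Lemma~\ref{lem:encode}, some path $\pi^*$ of $G'$ defines the satisfying assignment and is shorter than every other path by at least $1$. Because of the factor $2$, it is the unique minimizer of every term in \eqref{eq:sep}. So $x$ is favorable.

\paragraph{Soundness.}
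Let $x\in\R^d$ be favorable, as witnessed by $(\pi_1,\dots,\pi_m)$. Fix any $\pi^*$ that minimizes $w(\cdot\,;x)$. For every $i$,
\[
2w(\pi_i;x)+\tau_i(\pi_i)\le2w(\pi^*;x)+\tau_i(\pi^*)\le2w(\pi_i;x)+\tau_i(\pi^*).
\]
Hence $\tau_i(\pi_i)\le\tau_i(\pi^*)$ for all $i$. Since $f$ is monotone, the single assignment defined by $\pi^*$ satisfies the formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:path}]
For (a), take $b=1$ and $d=\nu$. For (b) and (c), take $b=\lceil\sqrt{\nu/d}\,\rceil$, so that
\[
\log_2n\le4\sqrt{\nu/d}+O(\log(dm)+1).
\]
With $d=1$, this gives the first claim of (b). The formula for $\kappa$-Clique on $N'$ vertices has $\nu=\kappa\lceil\log_2N'\rceil$ variables, and $\sqrt\nu\le\kappa+\lceil\log_2N'\rceil$. So Clique would be solved in time $2^{O(\kappa)}\mathrm{poly}(N')$. In (c), we have $d\log_2^2n\le(16+o(1))\nu$, and the construction takes time $2^{o(\nu)}$.

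For matchings, use the standard translation of paths, as in \cite{DFG24}. Create a vertex $v^+$ for each $v$ other than the sink, and $v^-$ for each $v$ other than the source. Each arc $(u,v)$ gives an edge $u^+v^-$ of the same cost, and each inner vertex gives an edge $v^+v^-$ of cost zero. Since the graph is acyclic, perfect matchings correspond to source--sink paths.

Give each edge the utility $L'$ minus its cost, where $L'$ exceeds the sum of all costs in every state. The best responses are then the perfect matchings of shortest paths. Mark the edge from $\mathsf{true}$ to the sink. Then $\opt=1$ if the formula is satisfiable, and $\opt=0$ otherwise.
\end{proof}

\subsection{Proof for General Matroid Constraints}
\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $N\ge2$ and $k=2dN$. For each $j\in[d]$ and $v\in[2N]$, create a pair of elements with weights $x_j-4v+1$ and $4v+1-x_j$. Add $e^*$ with weight $0$, so that $n=2k+1$. Apply Lemma~\ref{lem:param} with $P=4N$.

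At every $x$, each pair contains an element of positive weight. So no point is favorable for the uniform matroid $M_0$ of rank $k$, and $\opt=0$ there.

For $z\in\{0,\dots,2N-1\}^d$, let $H_z$ be the set of elements of positive weight at $4z+2\cdot\one$. It contains exactly one element of each pair, and $|H_z\setminus H_{z'}|=\|z-z'\|_1$. For $z\in\{0,\dots,N-1\}^d$, put
\[
\mathcal F_z=\{H_{z+N\sigma}\mid\sigma\in\{0,1\}^d\}.
\]
Obtain $M_z$ from $M_0$ by declaring the members of $\mathcal F_z$ dependent. This is a matroid, because any set of size $k-1$ lies in at most one member of $\mathcal F_z$.

In $M_z$, each member of $\mathcal F_z$ has rank $k-1$ and does not span $e^*$. So all points of $4z+2\cdot\one+P\{0,1\}^d$ are favorable, and $\opt=1$.

The prior and the utilities are the same in all these instances, and the $N^d$ families $\mathcal F_z$ are disjoint. Suppose that the algorithm makes at most $q$ queries. For some $z$, its run on $M_0$ queries a member of $\mathcal F_z$ with probability at most $q/N^d$. Outside this event, it behaves identically on $M_0$ and $M_z$. Distinguishing the two with probability $2/3$ therefore requires $q\ge N^d/3$.
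\end{proof}

\section{Omitted Details of Algorithms for Constant Number of States}\label{app:alg}

\subsection{Proof of the LP Formulation}
\begin{proof}[Proof of Lemma~\ref{lem:corner}]
(i) Take any scheme, and a posterior $\xi$ in it with recommendation $S$. Write $\xi=\sum_i\kappa_i\zeta_i$ as a convex combination of vertices of $R_S$. Then
\[
s_\xi(S)=\sum_i\kappa_is_{\zeta_i}(S)\le\sum_i\kappa_i\val(\zeta_i).
\]
Splitting every posterior in this way gives a feasible solution of \eqref{eq:lp} whose value is at least $\alpha$ times that of the scheme. For minimization, reverse the inequalities.

(ii) Let $\zeta\in Q$ be a vertex of $R_S$. On $Q$, the function $\xi\mapsto F(\xi)-r_\xi(S)$ is affine, does not change sign, and vanishes at $\zeta$. If $\zeta$ were interior to a segment in $Q$, the function would vanish on that segment. The segment would then lie in $R_S$, which is impossible because $\zeta$ is a vertex.
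\end{proof}

\subsection{Proofs for Matroids}
We use two published results on a matroid of rank $k$ whose $n$ weights are affine in one parameter. The maximum weight of a base has $O(nk^{1/3})$ breakpoints \cite{Dey98}. (Ties do not affect this bound, since a small perturbation does not reduce the number of linear pieces.) If there are $p$ breakpoints on an interval, they can be found with $O(p+1)$ computations of an optimal base \cite{ES76}.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
The closed cells of $\mathcal H$ inside $\Delta$ cover $\Delta$. On each cell, one ordering of $E$ is non-increasing in $r_\xi$ throughout, so $F$ is affine there. By Lemma~\ref{lem:corner}(ii), every corner is a vertex of a cell. Hence it lies on one of the $O(n^{2d-2})$ lines $\ell$ of Algorithm~\ref{alg}.

Apply Lemma~\ref{lem:corner}(ii) again, to the segments of $\ell\cap\Delta$ on which $F$ is affine. It shows that the corner is an endpoint or a breakpoint. Each line contributes $O(nk^{1/3})$ points and greedy runs. All points involved have polynomial bit length. By Lemma~\ref{lem:corner}(i), it remains to choose $S_\xi$.

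(a) Run the greedy algorithm in order of decreasing $r_\xi$, breaking ties by decreasing $s_\xi$. The result maximizes $r_\xi+\eta s_\xi$ over $\I$ for all small $\eta>0$, so it attains $\val(\xi)$.

(b) Let $M_\xi$ be the matroid of (M2) for the weights $r_\xi$. Its independence oracle can be simulated in polynomial time. All its bases are best responses, and every best response lies in one of them. By monotonicity, $\val(\xi)$ is the maximum of $s_\xi$ over $M_\xi$. Approximate this maximum and extend the result to a base of $M_\xi$.

For monotone submodular functions, the algorithm of \cite{CCPV11} achieves $1-1/\mathrm e$ in expectation. The guarantee carries over to \eqref{eq:lp}, because the feasible solution in the proof of Lemma~\ref{lem:corner}(i) does not depend on the random choices.

For hardness, take a uniform matroid, $r_\theta(e)=1$, and a state-independent coverage function as the sender's utility. The problem becomes Max $k$-Cover, for which any constant ratio above $1-1/\mathrm e$ is NP-hard \cite{Fei98}.

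(c) Sort $E$ by $r_\xi$. At most $d$ consecutive pairs are tied, since otherwise $\xi\neq0$ would be orthogonal to $d+1$ linearly independent vectors. So at most $2d+1$ elements are tied with another element or have weight zero. By (M2), all best responses at $\xi$ agree outside these elements.

Starting from a greedy base, we can thus list all best responses by testing at most $2^{2d+1}$ sets, and choose the best for the sender. Finally, an action $S$ with $R_S\neq\emptyset$ is a best response at a corner. So there are at most $2^{2d+1}|X|$ such actions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Assume $W>0$, and put $\bar s(e)=\max_\theta s_\theta(e)$. Let $B(\xi)$ be the greedy base for the order given by decreasing $r_\xi$, then decreasing $s_\xi$, then index. As above, $\val(\xi)=s_\xi(B(\xi))$. This order is constant on each relatively open face of an arrangement of $O(n^2)$ hyperplanes. So $B(\xi)$ takes $O(n^{2d})$ values.

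Draw $e_1,\dots,e_t$ independently, choosing $e$ with probability $\bar s(e)/W$. Define
\[
\hat s_\theta(B)=\frac Wt\sum_{i\,:\,e_i\in B}\frac{s_\theta(e_i)}{\bar s(e_i)} .
\]
This is an average of $t$ independent variables in $[0,W]$ with mean $s_\theta(B)$. Choose $t=O(\epsilon^{-2}\log n)$ large enough. By Hoeffding's inequality and a union bound, with probability at least $2/3$,
\begin{equation}\label{eq:sample}
|\hat s_\theta(B(\xi))-s_\theta(B(\xi))|\le\epsilon W/2\qquad\text{for all }\theta\in\Theta\text{ and }\xi\in\Delta .
\end{equation}

Form the arrangement of the hyperplanes $\xi(\theta)=0$ and of those sets $r_\xi(e_i)=r_\xi(f)$ and $s_\xi(e_i)=s_\xi(f)$, for $i\in[t]$ and $f\in E$, that are hyperplanes. Let $X$ be the set of its $O((nt)^d)$ vertices in $\Delta$. The algorithm solves \eqref{eq:lp} with $S_\xi=B(\xi)$.

Assume \eqref{eq:sample}. Take $\xi\in\Delta$, and let $Q$ be the relatively open face of this arrangement that contains $\xi$. The set of elements preceding $e_i$ is constant on $Q$. By (M1), so is each $\hat s_\theta(B(\cdot))$. Hence
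\[
s_\theta(B(\xi'))\ge s_\theta(B(\xi))-\epsilon W\qquad\text{for all }\xi'\in Q\text{ and }\theta\in\Theta .
\]
Let $\zeta\in X$ be a vertex of the closure of $Q$. Some sequence in $Q$ converges to $\zeta$ and has a constant greedy base $B'$. Since $R_{B'}$ is closed, $B'$ is a best response at $\zeta$. Thus $\val(\zeta)\ge s_\zeta(B(\xi))-\epsilon W$.

Now write $\xi=\sum_i\kappa_i\zeta_i$ as a convex combination of such vertices. Then $\sum_i\kappa_i\val(\zeta_i)\ge\val(\xi)-\epsilon W$. Splitting each posterior of an optimal scheme in this way proves the theorem.
\end{proof}

\subsection{Proof for Paths}
\begin{proof}[Proof of Theorem~\ref{thm:pathalg}]
We follow the halving idea of \cite{CGR26}, in the form of repeated squaring. Subdivide parallel edges and delete loops and isolated vertices, leaving $p=O(n)$ vertices. Let $\delta_i(u,v;\xi)$ be the least $r_\xi$-cost of a walk from $u$ to $v$ with at most $2^i$ edges. Whether this value is finite does not depend on $\xi$.

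We maintain a cover $\mathcal Q_i$ of $\Delta$ by full-dimensional polytopes. On each of them, every finite $\delta_i(u,v;\cdot)$ is the cost of one stored walk. Initially $\mathcal Q_0=\{\Delta\}$.

For the next round we use
\[
\delta_{i+1}(u,v;\xi)=\min_{w}\bigl(\delta_i(u,w;\xi)+\delta_i(w,v;\xi)\bigr).
\]
On $Q\in\mathcal Q_i$, the finite candidates on the right are affine. Cut $Q$ by the at most $p^4$ hyperplanes on which two distinct candidates for the same pair $(u,v)$ are equal. This gives at most $(p^4+1)^d$ full-dimensional cells. We list them by inserting the hyperplanes one at a time and testing each piece with an LP. On each cell, one candidate per pair is minimal throughout, and we store its walk. These cells form $\mathcal Q_{i+1}$.

After $h=\lceil\log_2p\rceil$ rounds there are $n^{O(d\log n)}$ cells. Since costs are non-negative, $F$ is the value of $\delta_h$ at the source and the sink. So $F$ is affine on every cell. Each cell is described by at most $d+1+hp^4$ inequalities. Their coefficients have polynomial bit length, because the stored walks have at most $2p$ edges.

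Let $X$ be the set of vertices of all cells, found by trying every $d$ of a cell's inequalities. By Lemma~\ref{lem:corner}(ii), $X$ contains all corners. At each $\xi\in X$, run Dijkstra's algorithm with the lexicographically ordered costs $(r_\xi(e),s_\xi(e))$. It finds a path that attains $\val(\xi)$. By Lemma~\ref{lem:corner}(i), the minimization version of \eqref{eq:lp} gives an optimal scheme, and this LP is solved in time polynomial in its size.
\end{proof}

\end{document}
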